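\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{height}

\begin{document}

\title{Koszul pairs of graphs via Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Baskoroputro, Ene and Ion characterized the pairs of graphs whose binomial edge ideal defines a Koszul algebra, in terms of closed graphs, quadratic Gr\"obner bases and linear quotients. We give a short proof, valid over every field and free of machine computation. We also show that the criterion by linear quotients is false unless one specifies which graph indexes the rows, and we determine exactly when linear quotients occur.
\end{abstract}

\section{Introduction}

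Let $K$ be any field. One calls a standard graded $K$-algebra $R$ Koszul when $\Tor_i^R(K,K)$ is concentrated in degree $i$ for all $i$. A quadratic Gr\"obner basis of the defining ideal is sufficient for this \cite[Section 6.1]{EH}, but it is not necessary.

Binomial edge ideals illustrate the gap. The ideal $J_G$ of a graph $G$ has a quadratic lexicographic Gr\"obner basis for some labeling exactly when $G$ is closed \cite{HHHKR}. It defines a Koszul algebra exactly when $G$ is chordal and has no induced claw or tent; necessity is due to Ene, Herzog and Hibi \cite{EHH1}, and sufficiency to LaClair, Mastroeni, McCullough and Peeva \cite{LMMP}.

\medskip

For pairs of graphs the gap disappears. Given simple graphs $G_1$ on $[m]$ and $G_2$ on $[n]$, put $S=K[x_{ik}: i\in[m],\ k\in[n]]$ and, following \cite{EHHQ},
\[
J_{G_1,G_2}=\bigl(x_{ik}x_{jl}-x_{il}x_{jk} : ij\in E(G_1),\ kl\in E(G_2)\bigr).
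\]
We call $(G_1,G_2)$ a \emph{Koszul pair} if $R=S/J_{G_1,G_2}$ is Koszul. Baskoroputro, Ene and Ion \cite[Theorem 3.1]{BEI} proved that, for connected graphs with $m,n\geq3$, this happens precisely when one graph is complete and the other is closed. Their theorem lists three more conditions, two on Gr\"obner bases and one on linear quotients.

Their proof combines a long case analysis for closed graphs, the Gr\"obner basis criterion of \cite{EHHQ}, and several computations in Singular. The computations exclude the pairs $(P_3,P_3)$ and $(\text{net},K_3)$, where $P_3$ is the path on three vertices, and, through \cite{EHH1}, the claw, the $4$-cycle and the tent. Separate proofs by hand for cycles, the claw and the tent were later given in \cite[Section 4]{LMMP}. We know of none for the other two pairs.

\medskip

Our aim is to prove the theorem directly. All the forbidden pairs are excluded by the product formula for the Hilbert series $H_R$ of a Koszul algebra. Those without triangles would have to be complete intersections, and their height is too small. For the remaining two, a coefficient of $\log H_R$ has the wrong sign. We quote only general facts on Gr\"obner bases and on the resolution of the residue field, and no result about binomial edge ideals or closed graphs.

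One implication in \cite[Theorem 3.1]{BEI} is false as printed: if the complete graph indexes the rows, linear quotients do not force the Koszul property (Example~\ref{example}). We prove all the other implications, and we replace this one by an exact criterion. In particular, all five conditions are equivalent once a complete graph, if there is one, is taken to index the columns.

Section~\ref{one} gives a short proof of the forbidden subgraph theorem for closed graphs. The main result is Theorem~\ref{main} in Section~\ref{two}.

\section{A layer construction for closed graphs}\label{one}

For a vertex $v$ of a labeled graph, let $N(v)$ be its set of neighbors, and let $N^+(v)$ and $N^-(v)$ consist of the neighbors larger and smaller than $v$. The labeling is a \emph{perfect elimination order} if every $N^+(v)$ is a clique. It is \emph{closed} if every $N^+(v)$ and every $N^-(v)$ is a clique. A graph is \emph{closed} if it has a closed labeling.

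A \emph{hole} is an induced cycle of length at least $4$, and the \emph{claw} is $K_{1,3}$. The \emph{net} and the \emph{tent} each consist of a triangle and three pairwise nonadjacent outer vertices. In the net, the outer vertices are joined to one vertex of the triangle each, all different. In the tent, they are joined to the two ends of one side each, all different.

The next theorem goes back to Wegner and Roberts \cite{W,R}, in the language of proper interval graphs; it is the nontrivial half of \cite[Theorem 2.2]{BEI}. Labeling by distance layers is a known method \cite{CKNOS,CE}, and our choice of the first layer is a familiar device from proofs of Dirac's theorem on chordal graphs.

\begin{Theorem}\label{closed}
A connected graph $G$ with no hole and no induced claw, net or tent is closed.
\end{Theorem}

\begin{proof}
We may assume that $G$ is not complete. Choose a vertex $v$ and a connected vertex set $C$ disjoint from $\{v\}\cup N(v)$, with $|C|$ as large as possible. Let $L_1\neq\emptyset$ be the set of vertices outside $C$ with a neighbor in $C$, and let $L_0\ni v$ be the complement of $C\cup L_1$. Every $u\in L_0$ is adjacent to every $s\in L_1$, since otherwise $(u,C\cup\{s\})$ would be a better choice. Thus $L_1$ is the set of vertices at distance $1$ from $L_0$. Let $L_i$ be the set of those at distance $i$, so that $C=\bigcup_{i\geq2}L_i$. The absence of holes has two consequences.
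\begin{itemize}
\item[(A)] If $i\geq 1$ and $L_{i-1}$ is a clique, then no path with interior in $\bigcup_{j>i}L_j$ joins nonadjacent vertices $x,y\in L_i$. Indeed, a shortest such path and a shortest path from $x$ to $y$ with interior in $L_{i-1}$ would form a hole.
\item[(B)] If $L,L'$ are disjoint cliques and $x,y\in L$, then one of $N(x)\cap L'$ and $N(y)\cap L'$ contains the other. Otherwise there is a hole of length $4$.
\end{itemize}

We claim that each $L_i$ is a clique. Two nonadjacent vertices of $L_0$ would form a claw with a vertex of $L_1$ and one of its neighbors in $C$. So $L_0$ is a clique, and by (A) so is $L_1$, since $C$ is connected. Suppose that $L_i$ is the first layer which is not a clique. Take nonadjacent $x,y\in L_i$ at least possible distance in $C$, and neighbors $x',y'\in L_{i-1}$ of $x,y$. A common neighbor of $x,y$ in $L_{i-1}$ would be the center of a claw with third leaf in $L_{i-2}$. Hence $x,x',y',y$ is an induced path. By (B), the vertices $x',y'$ have a common neighbor $z\in L_{i-2}$.

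If $i\geq3$, these five vertices and a neighbor of $z$ in $L_{i-3}$ induce a net. If $i=2$, a shortest path from $x$ to $y$ in $C$ has an interior vertex $w\in L_2$, by (A). The choice of $x,y$ makes $w$ adjacent to both. The cycle $x,x',y',y,w$ must have both chords $wx'$ and $wy'$, or it would contain a hole. Then $x',y',w,x,y,z$ induce a tent. This proves the claim.

For $x\in L_i$ put $U(x)=N(x)\cap L_{i+1}$ and $D(x)=N(x)\cap L_{i-1}$, where $L_{-1}=\emptyset$. Label $L_0,L_1,\dots$ in turn, each in nondecreasing order of $|U(x)|-|D(x)|$. If $x<y$ lie in one layer, then
\[
U(x)\subseteq U(y)\quad\text{and}\quad D(x)\supseteq D(y).
\]
Indeed, if the first inclusion fails, (B) gives $|U(x)|>|U(y)|$, and hence $|D(x)|>|D(y)|$. Then $x$ is the center of a claw with leaves $y$, a vertex of $U(x)\setminus U(y)$ and a vertex of $D(x)\setminus D(y)$. If the second fails, we find a claw with center $y$ in the same way. Now $N^+(x)$ consists of $U(x)$ and the later vertices in the layer of $x$, so it is a clique. Likewise $N^-(x)$ is a clique.
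\end{proof}

\section{The Koszul property for pairs of graphs}\label{two}

We write $x_{ik}$ also for the class of this variable in $R$. A sequence $z_1,z_2,\dots$ in $R$ has \emph{linear quotients} if each ideal $(z_1,\dots,z_{s-1}):z_s$ is generated by linear forms. The five conditions of \cite{BEI} are the following.
\begin{itemize}
\item[(i)] $(G_1,G_2)$ is a Koszul pair.
\item[(ii)] One of the graphs is complete and the other is closed.
\item[(iii)] $J_{G_1,G_2}$ has a quadratic Gr\"obner basis for the lexicographic order with $x_{11}>\dots>x_{1n}>x_{21}>\dots>x_{mn}$.
\item[(iv)] $J_{G_1,G_2}$ has a quadratic Gr\"obner basis for the reverse lexicographic order with
\[
x_{m1}<\dots<x_{11}<x_{m2}<\dots<x_{12}<\dots<x_{mn}<\dots<x_{1n}.
\]
\item[(v)] The variables, listed from left to right as in (iv), have linear quotients in $R$.
\end{itemize}
The last three depend on the labelings and the first two do not, so we keep track of labelings in the statement.

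\begin{Theorem}\label{main}
Let $G_1$ and $G_2$ be connected graphs on $[m]$ and $[n]$, with $m,n\geq3$.
\begin{itemize}
\item[(a)] Conditions {\rm(i)} and {\rm(ii)} are equivalent.
\item[(b)] Each of {\rm(iii)} and {\rm(iv)} holds if and only if one graph is complete and the labeling of the other is closed.
\item[(c)] Condition {\rm(v)} holds if and only if either $G_2$ is complete and the labeling of $G_1$ is closed, or $G_1$ is complete and the labeling of $G_2$ is a perfect elimination order.
\end{itemize}
In particular, name the graphs so that $G_2$ is complete if either one is. Then {\rm(iii)}, {\rm(iv)} and {\rm(v)} are equivalent for all labelings, and they hold for some labelings if and only if {\rm(i)} and {\rm(ii)} hold.
\end{Theorem}

The ring $R$ is $\mathbb Z^{m+n}$-graded by rows and columns. A \emph{move} on a monomial replaces two factors $x_{ik}x_{jl}$ by $x_{il}x_{jk}$, where $ij\in E(G_1)$ and $kl\in E(G_2)$. The classes of monomials under sequences of moves form a $K$-basis of $R$. An ideal generated by some of the variables is spanned by the classes containing a multiple of one of them.

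When one graph is complete the classes are easy to describe; compare \cite{Ra}. Join two factors of a monomial, counted with multiplicity, if their rows are equal or adjacent in $G_1$. Call the connected components its \emph{blocks}.

\begin{Lemma}\label{blocks}
Let $G_1$ be any graph and let $G_2$ be complete. The class of a monomial consists of the monomials obtained from it by permuting the column indices within each block.
\end{Lemma}

\begin{proof}
Every move exchanges the column indices of two joined factors, and every such exchange is a move or has no effect. The transpositions along the edges of a connected graph generate the symmetric group on its vertices.
\end{proof}

\subsection*{Proof of (ii)$\Rightarrow$(iii)$\Leftrightarrow$(iv)$\Rightarrow$(v) and (ii)$\Rightarrow$(i)}

For $i<j$ and $k<l$, the initial term of $x_{ik}x_{jl}-x_{il}x_{jk}$ is $x_{ik}x_{jl}$ in both orders. These terms are distinct for distinct generators of $J_{G_1,G_2}$. Call a monomial \emph{standard} if it is divisible by the initial term of no generator. Then (iii) and (iv) both say that
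\begin{equation}\label{standard}
\text{no class contains two standard monomials.}
\end{equation}
Note that this condition is symmetric in $G_1$ and $G_2$.

Suppose that one graph, say $G_2$, is complete and that the labeling of $G_1$ is closed. Let $i_1<\dots<i_r$ be the rows of a block. A shortest path from $i_s$ to $i_{s+1}$ within these rows is monotone, because a turning point would give a chord. Hence $i_s$ and $i_{s+1}$ are adjacent. In a standard monomial, every column index in row $i_s$ is therefore at least every column index in row $i_{s+1}$. By Lemma~\ref{blocks}, only one member of a class is sorted in this way, so \eqref{standard} holds. This gives (iii) and (iv). After relabeling, it also gives (ii)$\Rightarrow$(i).

The implication (iv)$\Rightarrow$(v) is a general fact \cite[Section 1]{EHH2}: if a graded ideal $I$ has a quadratic Gr\"obner basis for the reverse lexicographic order with $z_1<z_2<\cdots$, then each $(I,z_1,\dots,z_{s-1}):z_s$ is generated by $I$ and linear forms.

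\subsection*{Proof of (i)$\Rightarrow$(ii)}

We use two standard consequences of the Koszul property. For related uses of Tate's resolution, see \cite[Section 1]{EHH1} and \cite[Section 2]{BDGMS}.

\begin{Lemma}\label{tests}
Let $R=S/I$ be a Koszul algebra, where $I$ is generated by $q$ linearly independent quadrics.
\begin{itemize}
\item[(1)] If these quadrics have no linear syzygy, then $\height I=q$.
\item[(2)] Suppose that $R$ is $\mathbb Z^r$-graded, with $r$ even, and that the degree of each variable is a unit vector. Then the coefficient of $t_1\cdots t_r$ in $\log H_R(t_1,\dots,t_r)$ is at most $0$.
\end{itemize}
\end{Lemma}

\begin{proof}
The minimal free resolution of $K$ over $R$ is obtained by adjoining homogeneous exterior variables in odd homological degrees and divided power variables in even ones. Moreover, $R$ is a complete intersection if and only if no variable is adjoined in homological degree $3$. These classical theorems are \cite[Theorems 6.3.5 and 7.3.3]{A}.

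Let $\varepsilon_\alpha\geq0$ count the adjoined variables of internal degree $\alpha$. Since $R$ is Koszul, they all have homological degree $|\alpha|$. Taking Euler characteristics gives
\[
H_R(t)=\prod_{\alpha\neq0}(1-t^\alpha)^{(-1)^{|\alpha|}\varepsilon_\alpha}.
\]
The coefficient in (2) is thus $-\varepsilon_{(1,\dots,1)}$. For (1), use the standard grading. Then $H_R(t)/H_S(t)=1-\varepsilon_2t^2+\varepsilon_3t^3+\cdots$, so $\varepsilon_3$ is the number of independent linear syzygies. Hence $\varepsilon_3=0$, and $R$ is a complete intersection.
\end{proof}

\begin{Lemma}\label{trianglefree}
The pairs $(P_3,P_3)$, $(\text{\rm claw},K_2)$ and $(C_r,K_2)$, where $C_r$ is a cycle of length $r\geq4$, are not Koszul.
\end{Lemma}

\begin{proof}
We first show that there is no linear syzygy when both graphs are triangle-free. Consider the products of a variable and a generator that have a given multidegree. They involve at most three rows and three columns, hence at most two edges of each graph, and the generator determines the variable.

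If a row or a column is repeated in the multidegree, there are at most two products, and they are not proportional by unique factorization. Otherwise, arrange the $3\times3$ submatrix so that all its edges contain the middle row or the middle column. Each product is then a corner entry times its complementary minor. It has a term containing no other corner entry, such as $x_{11}x_{23}x_{32}$, and this term occurs in no other product. In both cases the products are linearly independent.

It remains, by Lemma~\ref{tests}(1), to see that the height is less than the number of generators. For $(P_3,P_3)$, the four generators lie in the ideal of the three variables of the middle row. For the claw, the three generators lie in the ideal of the two variables of the central row. For $C_r$, the $r$ generators lie in the ideal of $2$-minors of a generic $r\times2$ matrix, which has height $r-1$.
\end{proof}

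\begin{Lemma}\label{nettent}
The pairs $(\text{\rm net},K_3)$ and $(\text{\rm tent},K_2)$ are not Koszul.
\end{Lemma}

\begin{proof}
Write the pair as $(G,K_d)$ and grade $R$ by its six rows. We compute modulo $(t_1^2,\dots,t_6^2)$ and put $t_Y=\prod_{y\in Y}t_y$. By Lemma~\ref{blocks}, the coefficient of $t_Y$ in $H_R$ is the product of the numbers $h_{|C|}$ over the components $C$ of the subgraph induced on $Y$, where $h_s=\binom{s+d-1}{s}$.

Let $T$ be the central triangle and $W$ the set of outer vertices. For $A\subseteq T$, let $W_A$ be the set of outer vertices with a neighbor in $A$. Then
\[
H_R=\sum_{A\subseteq T}t_A\Bigl(\sum_{B\subseteq W_A}h_{|A|+|B|}\,t_B\Bigr)\prod_{w\in W\setminus W_A}(1+dt_w).
\]
Multiply by $\prod_{w\in W}(1-dt_w)$. This changes the logarithm only by linear terms. Since $(1+dt_w)(1-dt_w)=1$, the result is $1+F$, where
\[
F=\sum_{\emptyset\neq A\subseteq T}\ \sum_{B\subseteq W_A}c_{|A|,|B|}\,t_At_B,
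\qquad
c_{a,b}=\sum_{s=0}^b\binom bs(-d)^{b-s}h_{a+s}.
\]
As $F^4=0$, we have $\log(1+F)=F-F^2/2+F^3/3$. So the coefficient of $t_1\cdots t_6$ in $\log H_R$ is
\[
\kappa=\sigma_1-\sigma_2+2\sigma_3,
\]
where $\sigma_r$ is the sum of the products $\prod c_{|A|,|B|}$ over the unordered partitions of $V(G)$ into $r$ parts $A\cup B$ with $\emptyset\ne A\subseteq T$ and $B\subseteq W_A$.

For the net, $d=3$ and $h_1,\dots,h_6=3,6,10,15,21,28$. Thus
\begin{gather*}
c_{1,1}=6-9=-3,\qquad c_{2,2}=15-60+54=9,\\
c_{3,3}=28-189+405-270=-26.
\end{gather*}
Each outer vertex lies in the part of its only neighbor, so
\[
\kappa=c_{3,3}-3c_{1,1}c_{2,2}+2c_{1,1}^3=-26+81-54=1.
\]

For the tent, $d=2$ and $h_s=s+1$, which gives $c_{a,b}=(-1)^b(a-b+1)$. A part with $|B|>|A|$ has weight $c_{1,2}=0$ or $c_{2,3}=0$. So only partitions with $|A|=|B|$ in every part contribute, and each contributes $-1$. There is one with one part. There are six with two parts, one for each edge between $T$ and $W$. There are two with three parts, the perfect matchings between $T$ and $W$. Hence $\kappa=-1+6-4=1$.

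In both cases $\kappa>0$, and Lemma~\ref{tests}(2) applies.
\end{proof}

Now let $(G_1,G_2)$ be Koszul. Every pair of induced subgraphs is then Koszul, as is well known \cite{OHH}. Indeed, its ring $R'$ is the sum of the components of $R$ whose multidegrees involve only the chosen rows and columns. The bar complex of $R'$ is therefore a direct summand of that of $R$.

A connected graph which is not complete has an induced $P_3$. By Lemma~\ref{trianglefree}, one of the graphs is complete, say $G_2$. It contains $K_2$ and $K_3$, so Lemmas~\ref{trianglefree} and~\ref{nettent} show that $G_1$ has no hole and no induced claw, net or tent. By Theorem~\ref{closed}, $G_1$ is closed. This proves (a).

\subsection*{Proof of (c) and of the rest of (b)}

Let $Q_{ik}\subset R$ be the colon ideal in (v) belonging to $x_{ik}$. Let $M_{ik}$ be generated by the variables preceding $x_{ik}$ and by the $x_{jl}$ with $j\in N^+(i)$ and $l\in N^+(k)$.

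The variables have distinct multidegrees, so the linear part of $Q_{ik}$ is spanned by variables. A variable $x_{jl}$ not preceding $x_{ik}$ lies in $Q_{ik}$ exactly when a move turns $x_{ik}x_{jl}$ into a multiple of a preceding variable. This means that $j\in N^+(i)$ and $l\in N^+(k)$. Consequently $M_{ik}\subseteq Q_{ik}$, and (v) says that equality holds for all $i,k$.

Assume (v). We exclude four configurations by exhibiting an element $w\in Q_{ik}\setminus M_{ik}$. In each case the monomials of $w$ admit no move and contain no generator of $M_{ik}$, so that $w\notin M_{ik}$. The last two elements appear in \cite{BEI}. Throughout, $a<b<c$ are rows and $p<q$ are adjacent columns.

\smallskip
\emph{Case 1: $ab,ac\in E(G_1)$ and $bc\notin E(G_1)$.} Here $w=x_{aq}x_{cq}\in Q_{bp}$, because
\[
x_{bp}x_{aq}x_{cq}=x_{bq}x_{ap}x_{cq}=x_{bq}x_{aq}x_{cp}.
\]

\emph{Case 2: $ac,bc\in E(G_1)$ and $ab\notin E(G_1)$.} Here $w=x_{ap}x_{bq}-x_{aq}x_{bp}\in Q_{cp}$, because
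\[
x_{cp}x_{ap}x_{bq}=x_{cq}x_{ap}x_{bp}=x_{cp}x_{aq}x_{bp}.
\]

\emph{Case 3: $pr\in E(G_2)$ and $qr\notin E(G_2)$ for some $r>q$.} Take any edge $ab$ of $G_1$. Then $w=x_{aq}x_{br}-x_{ar}x_{bq}\in Q_{bp}$, because
\[
x_{bp}x_{aq}x_{br}=x_{bq}x_{ap}x_{br}=x_{bp}x_{ar}x_{bq}.
\]

So the labeling of $G_1$ is closed, and that of $G_2$ is a perfect elimination order.

\smallskip
\emph{Case 4: neither graph is complete.} By the preceding cases, there are induced paths $a,b,c$ in $G_1$ and $p,q,r$ in $G_2$ with $a<b<c$, $p<q$ and $p<r$. Then $w=x_{aq}^2x_{cr}\in Q_{bp}$, because
\begin{align*}
x_{bp}x_{aq}^2x_{cr}&=x_{ap}x_{aq}x_{bq}x_{cr}=x_{ap}x_{aq}x_{br}x_{cq}=x_{ap}x_{ar}x_{bq}x_{cq}\\
&=x_{aq}x_{ar}x_{bp}x_{cq}=x_{aq}x_{ar}x_{bq}x_{cp}.
\end{align*}

This proves the ``only if'' part of (c). It also completes (b). Indeed, since \eqref{standard} is symmetric, (iii) or (iv) implies (v) for both $(G_1,G_2)$ and $(G_2,G_1)$. So both labelings are closed and one graph is complete.

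In the ``if'' part of (c), the first alternative has already been treated. Suppose that $G_1$ is complete and that all sets $N^+(k)$ in $G_2$ are cliques. We show that $Q_{ik}=M_{ik}$. Factoring out the columns before $k$ deletes these vertices from $G_2$, so we may take $k=1$. We apply Lemma~\ref{blocks} with rows and columns exchanged.

Since $\{1\}\cup N(1)$ is a clique, the factors of a monomial $u$ in these columns lie in a single block $u_0$; put $u_0=1$ if there are none. The blocks of $x_{i1}u$ are $x_{i1}u_0$ and the other blocks of $u$. Multiplication by $x_{i1}$ is thus injective on classes, and so $Q_{i1}$ is spanned by the monomials $u$ with $x_{i1}u\in(x_{j1}:j>i)$. For such a monomial, some row index $j>i$ occurs in $u_0$. Permuting the row indices of $u_0$, we turn $u$ into a multiple of some $x_{jl}$ with $l\in\{1\}\cup N(1)$. Hence $u\in M_{i1}$. The proof of Theorem~\ref{main} is complete. \qed

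\medskip

We finish by showing that the naming convention in Theorem~\ref{main} cannot be dropped.

\begin{Example}\label{example}
Let $G_1=K_3$, and let $G_2$ be the claw with edges $14,24,34$. This labeling is a perfect elimination order, so (v) holds by Theorem~\ref{main}(c). The pair is not Koszul, by Lemma~\ref{trianglefree}, so (i)--(iv) fail for all labelings. The argument in \cite{BEI} excludes two nonadjacent vertices in $N^+(k)$, as in Case 3, and appeals to symmetry for $N^-(k)$. That symmetry does not preserve the order in (v).
\end{Example}

\end{document}
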